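\documentclass[a4paper,11pt]{amsart}
\usepackage[left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Convention}[theorem]{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Ground states for a model of charged droplets]{Ball or fission: the ground states of a model of charged droplets}
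\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Debye--H\"uckel model of Muratov and Novaga for a charged drop in $\R^3$, without a container. If the drop is large compared with the screening length, there is an exact critical charge: up to it the ball is the only minimizer, and above it there is no minimizer. We compute this charge asymptotically and describe the fission that follows. The ground state consists of one exact ball, whose potential stays at the critical value, and of microscopic droplets which carry away the excess charge. All estimates are uniform in the permittivity, and for large permittivity the condition on the size of the drop is optimal up to a constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and description of the model}
Surface tension keeps a liquid drop round, while electric charge tends to tear it apart. If the liquid is treated as a perfect conductor, the charge always wins. Goldman, Novaga and Ruffini \cite{GNR} showed that the energy has no minimizer at any positive charge, because tiny droplets can carry the charge away at almost no cost in area. Muratov and Novaga \cite{MN} showed that the ball is not even a local minimizer, and they proposed to cure this by including the entropy of the free ions. In their model a drop $E\subset\R^3$ with charge $Q>0$ has energy
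\[
\F(E):=P(E)+Q^2\G(E),\qquad \G(E):=\min\Big\{\int a_E|\nabla u|^2+K\int\rho^2\Big\}.
\]
Here $P$ is the perimeter and $a_E:=\1_{E^c}+\beta\1_E$, where $\beta\ge1$ is the permittivity. The minimum is over the pairs $(u,\rho)\in D^1\times L^2$ such that
\[
-\Div(a_E\nabla u)=\rho,\qquad \rho=0\text{ outside }E,\qquad\int\rho=1,
\]
and $D^1$ is the completion of $C_c^\infty(\R^3)$ for the norm $\|\nabla u\|_2$. The constant $K>0$ determines the Debye screening length $r_D=\sqrt{\beta K}$. Replacing $(E,K,Q)$ by $(\lambda E,\lambda^2K,\lambda^{3/2}Q)$ multiplies the energy by $\lambda^2$. We may thus fix the volume to be that of the unit ball $B$ and consider
\begin{equation}\label{P}\tag{$\mathcal P$}
I(Q):=\inf\big\{\F(E):\ |E|=|B|\big\}.
\end{equation}

Minimizers exist if the sets are confined to a ball \cite{MN}. De Philippis, Hirsch and Vescovo \cite{DHV} proved that they are regular outside a small singular set. They asked whether Taylor cones appear, whether minimizers exist without confinement, and whether they are balls for small charge. Mukoseeva and Vescovo \cite{MV} proved that the ball is the unique minimizer, with or without a container, for $Q$ below a non-explicit $Q_0(\beta,K)$.

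Two predictions have been made about larger charges. Muratov and Novaga \cite[Section 3]{MN} expect, for $\beta=1$, that beyond a critical charge a drop in a large container breaks into components not much larger than $r_D$. Mukoseeva and Vescovo \cite[Remark 1.3]{MV} expect that minimizers of \eqref{P} lose their spherical shape before they cease to exist.

The corresponding question for Gamow's model of a uniformly charged drop, which is formally the case $\beta=1$, $K=\infty$, has a long history. Minimality of the ball at small charge and non-existence at large charge were obtained in \cite{KM,LO,FKN}. The fact that nothing else happens in between was proved only recently, by Chodosh and Gianocca \cite{CG}. An exact threshold is also known for flat conducting drops \cite{MNR}.

\subsection{Main results}
We answer these questions in the regime for which the model was designed, that of a drop much larger than the screening length. Set
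\begin{equation}\label{scales}
\Cc(E):=\frac1{\G(E)},\qquad \ell:=\beta^{3/8}K^{1/2}=\beta^{-1/8}r_D,\qquad r_*:=\beta^{-1/4}\ell .
\end{equation}
We call $\Cc(E)$ the capacity of $E$. The \emph{emission potential} $U_*$ and the charge $q_*$ are defined by
\[
U_*^2:=\inf_{0<|F|<\infty}\frac{P(F)}{\Cc(F)},\qquad q_*:=U_*\ell .
\]
By scaling, $U_*=\gamma(\beta)K^{1/4}$. We shall see that $\gamma(\beta)\approx\beta^{-1/16}$.

\begin{Convention}[Absolute constants]
The constants $c,C,\ell_0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, are positive and do not depend on $\beta$, $K$ or $Q$. We write $\overline E$ for the support of $\1_E$, and we call $E$ connected if $\overline E$ is connected.
\end{Convention}

\begin{theorem}\label{thm:main}
There is $\ell_0>0$ such that, whenever $\ell\le\ell_0$, there is a charge $Q_c>0$ with the following properties.
\begin{enumerate}[\upshape(i)]
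\item If $Q\le Q_c$, the minimizers of \eqref{P} are exactly the unit balls.
\item If $Q>Q_c$, problem \eqref{P} has no minimizer.
\end{enumerate}
Moreover $Q_c=4\pi U_*\,(1+O(\ell))$.
\end{theorem}

To describe what happens above $Q_c$ we allow infinitely distant drops, as in \cite{KMN}.

\begin{definition}
A \emph{configuration} is a finite family $\mathbf E=(E_0,\dots,E_N)$ of sets of finite positive measure, called drops. Its volume $|\mathbf E|$, perimeter $P(\mathbf E)$ and capacity $\Cc(\mathbf E)$ are the sums of those of the drops, and its energy is
\[
\F(\mathbf E):=P(\mathbf E)+\frac{Q^2}{\Cc(\mathbf E)}=\min_{\sum q_i=Q}\ \sum_i\big(P(E_i)+q_i^2\G(E_i)\big).
\]
The optimal charges are $q_i=U\Cc(E_i)$, where $U:=Q/\Cc(\mathbf E)$ is the \emph{potential}. A \emph{ground state} is a configuration of least energy among those with the same volume and total charge.
\end{definition}

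Ground states always exist, and minimizers in a container split into the drops of a ground state as the container grows; see Proposition~\ref{p:ground}.

\begin{theorem}\label{thm:fission}
Let $\ell\le\ell_0$, and let $(E_0,\dots,E_N)$ be a ground state of volume $|B|$, with $|E_0|\ge\dots\ge|E_N|$. Then all drops are bounded and connected, and $|E_i|\lesssim r_*^3$ for $i\ge1$. Moreover:
\begin{enumerate}[\upshape(i)]
\item If $Q_c<Q\le cU_*/K$, then $E_0$ is a ball, of radius $R=1-O(KQ/U_*)$, and
\[
U=U_*(1+O(\ell)),\qquad q_0=RQ_c(1+O(\ell)),\qquad N\approx1+\frac{Q-Q_c}{q_*}.
\]
The other drops satisfy
\[
\diam \overline{E_i}\approx\ell,\qquad|E_i|\approx r_*^3,\qquad q_i\approx q_*,\qquad \frac{P(E_i)}{\Cc(E_i)}=U_*^2(1+O(\ell)).
\]
\item If $Q\ge CU_*/K$, then also $|E_0|\lesssim r_*^3$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} fails if the length $\ell$ is replaced by one that is much smaller for large $\beta$.

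\begin{theorem}\label{thm:sharp}
There are $M,C>0$ such that, if $\ell\ge C$, $\beta\ge C$ and $Q=M\beta^{-1/4}$, then \eqref{P} has a minimizer and no minimizer is a ball.
\end{theorem}

Some comments are in order. For $\ell\le\ell_0$, Theorem~\ref{thm:main} settles all the questions of \cite{DHV} for the unconfined problem. In particular its minimizers have no Taylor cones, whatever the permittivity and the charge. The prediction of \cite{MV} is false in this regime and true in that of Theorem~\ref{thm:sharp}.

Theorem~\ref{thm:fission} confirms the prediction of \cite{MN} for all drops but one, and for every $\beta$. The exception is a macroscopic ball, which survives up to charges of order $Q_c/K$. For $Q=2Q_c$, say, the droplets carry about half of the charge but only a fraction of order $K$ of the volume. Experiments on Coulomb fission show a similar imbalance \cite{Duft}, although they concern the loss of metastability rather than ground states.

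Several points remain open. We treat only dimension three, and $\ell_0$ is not explicit. We do not identify the shape of the small droplets, nor the exact value of $\gamma(\beta)$. In Theorem~\ref{thm:fission}(ii) we bound volumes and not diameters. Finally, we do not know whether the dichotomy of Theorem~\ref{thm:main} holds for all $K$ when $\beta$ is close to $1$.

\subsection{Strategy of the proof and structure of the paper}
The main task is to show that, for small $\ell$, \emph{every} minimizer is a ball. A stability estimate for the ball cannot give this alone, since at $Q_c$ the ball is about to be beaten by competitors which are very close to it in $L^1$ and in perimeter. Neither can the regularity theory of \cite{DHV}, whose constants degenerate as $K\to0$.

We show instead that liquid attached to the drop is a much worse carrier of charge than a detached droplet. Close to the drop it gains little, because the potential there is almost that of the drop. Far from the drop it must be connected to it by a filament, and a filament has logarithmically small capacity for its area. A related logarithm drives the non-existence proof of \cite{KM}.

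Section~\ref{s:G} collects properties of $\G$ and proves that ground states exist. Section~\ref{s:thin} contains the tools which make the estimates uniform in $\beta$. One is a branching tree, modelled on the constructions of branched transport \cite{Xia}. The other is a way of flattening test functions on sets of small perimeter. In Section~\ref{s:dens} we prove a density estimate at scale $\ell$, and we show by Earnshaw's principle that minimizers are connected. In Section~\ref{s:charge} we bound the charge of a minimizer, adapting to dielectrics the averaging over planar cuts of Frank, Killip and Nam \cite{FKN}. The comparison with the ball is carried out in Section~\ref{s:ball}, and the theorems are proved in Section~\ref{s:proofs}.

\section{Properties of $\G$ and existence of ground states}\label{s:G}

Throughout the paper
\[
\delta:=\beta^{-1/2},\qquad\text{so that}\qquad r_*^2=\delta\ell^2,\qquad K=\delta^{3/2}\ell^2,\qquad r_*^3=K\ell .
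\]
We write $\|v\|_F^2:=\int a_F|\nabla v|^2$ and $\D_F(w):=\|w\|_F^2+K^{-1}\int_Fw^2$. For the standard facts on sets of finite perimeter we refer to \cite{Maggi}.

Let $0<|F|<\infty$. By \cite[Proposition 2.3]{DHV}, the optimal pair $(u_F,\rho_F)$ is unique and satisfies
\begin{equation}\label{EL}
u_F+K\rho_F=\G(F)\ \text{ in }F,\qquad 0\le u_F\le\G(F).
\end{equation}
Hence $w_F:=1-u_F/\G(F)$ takes values in $[0,1]$ and solves $\Div(a_F\nabla w_F)=K^{-1}\1_Fw_F$. It is positive by Harnack's inequality, and $\D_F(w_F)=1/\G(F)$. Therefore
\begin{equation}\label{cap}
\Cc(F)=\min\{\D_F(w):\ 1-w\in D^1\}.
\end{equation}
It follows that $\Cc$ is increasing under inclusion and that, for $\lambda\ge1$,
\begin{equation}\label{easy}
\Cc(F)\le\min\{|F|/K,\ 4\pi\diam\overline F\},\qquad\Cc(F)\le\Cc(\lambda F)\le\lambda^3\Cc(F).
\end{equation}
Solving the radial equation gives $4\pi R\,\G(B_R)=1+\beta^{-1}(x\coth x-1)^{-1}$ with $x=R/r_D$. Thus
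\begin{equation}\label{ball}
0\le1-\frac{\Cc(B_R)}{4\pi R}\lesssim\frac{\sqrt K}R\qquad\text{for }R\ge\sqrt K.
\end{equation}

We shall also use the dual formulation. Let $\rho\in L^2$ vanish outside $F$, let $q=\int\rho$, and let $D\in L^2(\R^3;\R^3)$ satisfy $\Div D=\rho$. Then
\begin{equation}\label{flux}
q^2\G(F)\le\int\frac{|D|^2}{a_F}+K\int\rho^2,
\end{equation}
with equality only for $\rho=q\rho_F$ and $D=-qa_F\nabla u_F$. If a vector field $J$ vanishes outside $F$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pol}
\int\frac{|J-\nabla v|^2}{a_F}\le\int|\nabla v|^2+\frac1{\beta-1}\int|J|^2,
\end{equation}
with equality if and only if $J=-(\beta-1)\1_F\nabla v$. When $\beta=1$ we only use $J=0$ and omit the last term. Finally, by the Riesz theorem,
\begin{equation}\label{riesz}
|\langle\eta,v\rangle|\le y\|v\|_F\ \ \forall v\in D^1\quad\Longrightarrow\quad\eta=\Div Y\ \text{ with }\int\frac{|Y|^2}{a_F}\le y^2 .
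\end{equation}

\begin{proposition}\label{p:ground}
For all $\beta,K,Q$ there is a ground state of volume $|B|$, and its energy is $I(Q)$. Each of its drops is a minimizer for its own volume and charge.

Moreover, let $E^k$ minimize $\F$ among the subsets of $B_{L_k}$ of volume $|B|$, with $L_k\to\infty$. Along a subsequence, $E^k$ is a union of clusters of bounded diameter and diverging mutual distances which, after translation, converge in $L^1$ to the drops of a ground state.
\end{proposition}

\begin{proof}
The functional $\G$ is continuous under $L^1$ convergence \cite[Proposition 2.6]{DHV}. By truncation and dilation, every configuration is therefore approximated in energy by configurations of bounded drops with the same total volume. Place these drops far apart, add their optimal fields and use \eqref{flux}. The cross terms tend to zero. Hence $I(Q)\le\F(\mathbf E)$ whenever $|\mathbf E|=|B|$, and $\F(E^k)\to I(Q)$.

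By \cite[Proposition 6.6]{DHV} there are $r,\theta>0$, independent of $k$, such that $|E^k\cap B_r(x)|\ge\theta$ for all $x\in E^k$. So $E^k$ is covered by a bounded number of unit balls. Along a subsequence it splits into clusters as in the statement, whose translates by $-x_i^k$ converge to sets $E_0,\dots,E_N$ of positive measure and total volume $|B|$. Given $v_i\in C_c^\infty$, use $1-\sum_iv_i(\cdot-x_i^k)$ in \eqref{cap} and then optimize over the $v_i$. This gives $\limsup\Cc(E^k)\le\sum\Cc(E_i)$. Since the perimeter is lower semicontinuous, $\F(E_0,\dots,E_N)\le I(Q)$.

If a drop were not a minimizer, replacing it and keeping all the charges fixed would lower the energy.
\end{proof}

In particular a minimizer of \eqref{P} may be compared with any configuration. The following form of this comparison is convenient when volume is added. Define
\[
\Ex:=I(Q)-4\pi-KQ^2/|B|,\qquad\bar\rho:=Q/|B| .
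\]
Let $|\mathbf F|\ge|B|$, let $\rho_i$ vanish outside $F_i$, and suppose that $\sum\int\rho_i=\bar\rho|\mathbf F|$ and $\Div D_i=\rho_i$. Then
\begin{equation}\label{comp}
\Ex\le P(\mathbf F)-4\pi+\sum_i\Big(\int\frac{|D_i|^2}{a_{F_i}}+K\int_{F_i}(\rho_i-\bar\rho)^2\Big).
\end{equation}
Indeed, for $|\mathbf F|=|B|$ this follows from \eqref{flux}. Otherwise pass to $\lambda F_i$, $\rho_i(\cdot/\lambda)$ and $\lambda D_i(\cdot/\lambda)$ with $\lambda^3|\mathbf F|=|B|$, which decreases every term.

\section{Thin sets and the emission potential}\label{s:thin}

\subsection{A branching tree}
The first lemma provides a set which conducts flux from the unit ball to distance $1/\delta$ and releases it there.

\begin{lemma}\label{l:tree}
There is a set $T\supset B$ with $P(T)+|T|\lesssim1/\delta$ such that, for $v\in D^1$, $0<s\le r$ and every plane $\Pi$ through the origin,
\begin{equation}\label{tree}
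\Big|\fint_{B_r}v\Big|^2\lesssim\frac\delta s\,\|v\|_{B_r\cup sT}^2,\qquad\int_{\Pi\cap B_s}v^2\,d\Hf^2\lesssim\delta s\,\|v\|_{sT}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a word $\omega\in\{1,2,3\}^k$, $k\ge0$, let $x_\omega=\delta^{-1}\sum_{j\le k}2^{-j}e_{\omega_j}$ and $B_\omega=B_{2^{-k}}(x_\omega)$. For $k\ge1$ let $\omega'$ be $\omega$ without its last letter, and let $T_\omega$ be the $2^{1-k}$-neighbourhood of the segment $[x_{\omega'},x_\omega]$. Put $T=\bigcup T_\omega$. Then $P(T)+|T|\lesssim\delta^{-1}\sum_k(3/4)^k$.

Let $v\in C_c^\infty$. Applying the Poincar\'e inequality along a chain of $O(1/\delta)$ balls gives
\[
\Big|\fint_{B_\omega}v-\fint_{B_{\omega'}}v\Big|^2\lesssim\frac{2^k}\delta\int_{T_\omega}|\nabla v|^2 .
\]
For fixed $k$ the $x_\omega$ are distinct points of $2^{-k}\delta^{-1}\mathbb Z^3$, so the $T_\omega$ have bounded overlap. As $a_T=\delta^{-2}$ on $T$, the means $m_k=3^{-k}\sum_\omega\fint_{B_\omega}v$ satisfy
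\[
|m_k-m_{k-1}|^2\lesssim(2/3)^k\,\delta\,\|v\|_T^2 .
\]
They converge to $\int v\,d\nu$, where $\nu$ is the natural probability measure on a Sierpi\'nski gasket of size $1/\delta$. Since $\nu(B_r(x))\lesssim(\delta r)^{\log_23}$ and $\log_23>1$, the Coulomb energy of $\nu$ is $O(\delta)$. Thus $|\int v\,d\nu|^2\lesssim\delta\int|\nabla v|^2$, and summing over $k$ we obtain $|\fint_Bv|^2\lesssim\delta\|v\|_T^2$.

Rescaling gives the first inequality in \eqref{tree} for $r=s$. The case $r>s$ follows from $|\fint_{B_r}v-\fint_{B_s}v|^2\lesssim s^{-1}\int_{B_r}|\nabla v|^2$. The second inequality follows from the first and the trace inequality in $B_s$.
\end{proof}

\subsection{Flattening of test functions}
We use the boxing inequality \cite{Gustin}: a set $F\subset\R^k$, $k=2,3$, of finite measure and perimeter is contained, up to a null set, in countably many balls $B_{r_i}(x_i)$ which meet $F$ and satisfy
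\begin{equation}\label{box}
\sum r_i^{k-1}\lesssim P(F).
\end{equation}
Let $k=3$. Given $s>0$, call \emph{thick} the finitely many balls with $r_i\ge s$. Their radii add up to $O(P(F)/s)$, while the other balls have total volume $O(sP(F))$. Let $d(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length of the part lying outside the thick balls. Projecting a path by the distance from $x$, we see that
\begin{equation}\label{path}
d(x,y)\ge r-2\sum\big\{r_i:\ B_{r_i}(x_i)\text{ is thick and meets }B_r(x)\big\}\qquad\text{if }r\le|x-y| .
\end{equation}

\begin{lemma}\label{l:flat}
Let $|F|<\infty$, let $p=P(F)/\delta$ and let $\phi:\R^3\to\R$ be $1$-Lipschitz. There is a $2$-Lipschitz function $\tilde\phi$, equal to $\phi$ outside a bounded set, such that
\[
\inf_{B_{C\sqrt p}(x)}\phi\le\tilde\phi(x)\le\phi(x),\qquad|\{\tilde\phi\ne\phi\}|+\beta\int_F|\nabla\tilde\phi|^2\lesssim p^{3/2}.
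\]
\end{lemma}

We call $\tilde\phi$ the \emph{flattening} of $\phi$ on $F$. Other Lipschitz functions are flattened after normalizing their Lipschitz constant.

\begin{proof}
Take $s=\delta\sqrt p$ and set $\tilde\phi(x)=\inf_y\{\phi(y)+2d(x,y)\}$. This function is $2$-Lipschitz and constant on each thick ball. The other balls have volume $O(\delta^2p^{3/2})$, which gives the integral bound.

The measure $m$ with an atom of mass $r_i$ at the centre of each thick ball has total mass $O(\sqrt p)$. Suppose that $\phi(y)+2d(x,y)<\phi(x)$, and let $r=|x-y|$. Then $d(x,y)<r/2$. By \eqref{path}, the thick balls meeting $B_r(x)$ have radii adding up to more than $r/4$. In particular $r\lesssim\sqrt p$, which gives the pointwise bound. Moreover, either $x$ lies in the double of a thick ball or $m(B_{2r}(x))>r/4$. By Vitali's lemma, as in Cartan's classical estimate, all such $x$ are covered by balls whose radii add up to $O(\sqrt p)$. Their volume is $O(p^{3/2})$.
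\end{proof}

\subsection{Size of the emission potential}

\begin{proposition}\label{p:iso}
We have $U_*^2\approx\delta\ell$, and hence $U_*q_*\approx r_*^2$. More precisely:
\begin{enumerate}[\upshape(i)]
\item the set $F_*:=B_{r_*}\cup\delta\ell\,T$ satisfies $P(F_*)\lesssim r_*^2$, $|F_*|\lesssim r_*^3$ and $\Cc(F_*)\gtrsim\ell$;
\item for every $F$ of finite measure and perimeter there is a Lipschitz function $z:\R^3\to[0,1]$, equal to $1$ outside a bounded set, such that
\[
\D_F(z)+\ell^{-2}\,|\{\nabla z\ne0\}|\lesssim\frac{P(F)}{\delta\ell}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first two bounds follow from Lemma~\ref{l:tree}. If $1-w\in D^1$, then \eqref{tree} and $r_*^3=K\ell$ give
\[
1\le\Big|\fint_{B_{r_*}}w\Big|+\Big|\fint_{B_{r_*}}(1-w)\Big|\lesssim\big(\D_{F_*}(w)/\ell\big)^{1/2}.
\]

(ii) Take $s=\delta\ell$, and call \emph{large} the balls with $r_i\ge r_*$. They are thick. Let $A$ be their union and put $z=\min\{1,d(\cdot,A)/\ell\}$, with $z\equiv1$ if $A$ is empty. Then $z=0$ on $A$, $|\nabla z|\le1/\ell$, and $\nabla z=0$ on the thick balls. Hence
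\[
\frac1K\int_Fz^2\lesssim\frac{r_*P(F)}K=\frac{P(F)}{\delta\ell},\qquad\beta\int_F|\nabla z|^2\lesssim\frac{\beta sP(F)}{\ell^2}=\frac{P(F)}{\delta\ell}.
\]
It remains to prove that $|\{z<1\}\setminus A|\lesssim\ell P(F)/\delta$. The points outside a large ball and within $3\ell$ of it have volume $O(\ell r_i^2+\ell^3)=O(\ell r_i^2/\delta)$, and we can sum these by \eqref{box}.

Let $x$ be any other point of $\{z<1\}\setminus A$. By \eqref{path}, the thick balls meeting $B_{3\ell}(x)$ have radii adding up to at least $\ell$. None of them is large, so their centres lie in $B_{4\ell}(x)$. With $m$ as in the previous proof, $m(B_{4\ell}(x))\ge\ell$. By Fubini's theorem these points have volume $O(\ell^2m(\R^3))=O(\ell P(F)/\delta)$.
\end{proof}

A charge $q$ can thus be carried by $\lceil q/q_*\rceil$ copies of $F_*$ at a cost
\begin{equation}\label{emit}
O(U_*q+r_*^2)\ \text{ in energy},\qquad O\big((1+q/q_*)\,r_*^3\big)\ \text{ in volume}.
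\end{equation}
Putting the remaining volume into an uncharged ball, we obtain
\begin{equation}\label{emit2}
I(Q)\le4\pi+C(U_*Q+r_*^2)\qquad\text{if }(1+Q/q_*)\,r_*^3\le c .
\end{equation}
We also need a bound which does not involve $K$.

\begin{lemma}\label{l:upper}
Let $X=\delta^{1/3}Q^{4/3}$. Then $\Ex\lesssim\min\{X,X^{1/2}\}$.
\end{lemma}

\begin{proof}
Suppose first that $X\le1$. Let $s=(\delta X)^{1/2}\le\delta^{1/2}$ and $F=B\cup sT$, so that $P(F)\le4\pi+CX$. By \eqref{tree} and the Sobolev inequality,
\[
\Big|\bar\rho\int_Fv\Big|^2\lesssim Q^2\Big(\frac\delta s+|sT|^{5/3}\Big)\|v\|_F^2\lesssim\frac{Q^2\delta}s\|v\|_F^2=X\|v\|_F^2 .
\]
We conclude by \eqref{riesz} and \eqref{comp}, using the density $\bar\rho\1_F$.

If $X>1$, let $n=\lceil X^{3/2}\rceil$ and let $F$ be the set just built for the charge $Qn^{-1/2}$. Use in \eqref{comp} $n$ copies of $n^{-1/3}F$, each with the constant density $\bar\rho$. Each copy has perimeter and field energy $O(n^{-2/3})$. Hence $\Ex\lesssim n^{1/3}\lesssim X^{1/2}$.
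\end{proof}

\section{Density estimates and connectedness}\label{s:dens}

In this section $E$ is a minimizer for some volume and some charge $Q$, and $U=Q/\Cc(E)$.

\subsection{Density estimates}

\begin{proposition}\label{p:dens}
For every $\Lambda\ge1$ there is $c_\Lambda>0$, depending only on $\Lambda$, with the following property. If
\begin{equation}\label{hyp}
U^2\le\Lambda\delta\ell,\qquad\ell\le\Lambda\Cc(E),\qquad r_*P(E)\le\Lambda|E|,
\end{equation}
then
\[
P(E,B_\ell(x))+\ell^{-1}|E\cap B_\ell(x)|\ge c_\Lambda r_*^2\qquad\text{for all }x\in\overline E .
\]
In particular every minimizer is bounded.
\end{proposition}

\begin{proof}
The last assertion follows from the first, since \eqref{hyp} always holds for some $\Lambda$. By scaling and translation, let $\ell=1$ and $x=0$, so that $K=\delta^{3/2}$. Put
\[
p(r)=\delta^{-1}\big(P(E,B_r)+|E\cap B_r|\big).
\]
Fix $r\ge1/2$ and $\tau>0$ with $r+7\tau\le1$. Write $B^j=B_{r+j\tau}$ and $p=p(r+7\tau)$. In this proof $X\preceq Y$ means $X\le C_\Lambda\tau^{-C}Y$. We claim that
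\begin{equation}\label{rec}
p(r)\preceq p^{15/14}.
\end{equation}
By De Giorgi's iteration, \eqref{rec} gives $p(1/2)=0$ if $p(1)$ is small in terms of $\Lambda$. This is impossible for $0\in\overline E$, so the claim implies the proposition. Since $p(r)\le p$, in proving \eqref{rec} we may assume that $p$ is smaller than any given multiple of any given power of $\tau$.

\medskip\noindent\emph{Step 1: setting.}
By averaging, there is a ball between $B^6$ and $B^7$ whose intersection $G$ with $E$ has $P(G)\preceq\delta p$. By the isoperimetric inequality,
\begin{equation}\label{Gvol}
|G|/K\preceq p^{3/2}.
\end{equation}
Similarly, we can remove from $E$ a ball between $B^0$ and $B^1$ and obtain a set $E'$ with
\begin{equation}\label{cutper}
P(E)-P(E')\ge P(E,B_r)-|G|/\tau .
\end{equation}
Let $w=w_{E'}$ and $a'=a_{E'}$. All flattenings below are taken on $G$. Flattening a radial cut-off gives functions $0\le\chi_j\le1$, equal to $1$ on $B^j$ and to $0$ outside $B^{j+1}$, such that $\Lip\chi_j\preceq1$ and $\beta\int_G|\nabla\chi_j|^2\preceq p^{3/2}$. Testing the equation for $w$ with $\chi_5^2w$ yields
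\begin{equation}\label{cacc}
\int_{B^5}a'|\nabla w|^2\preceq1 .
\end{equation}

\medskip\noindent\emph{Step 2: $w$ is almost harmonic.}
Let $h$ be the harmonic function in $B^4$ with the boundary values of $w$, and let $g=w-h$. Thus $0\le h\le1$ and $|g|\le1$. Solve $-\Delta\phi=g$ in $B^4$ with zero boundary values and extend $\phi$ by zero. By elliptic regularity,
\[
\Lip\phi\lesssim\|g\|_{10/3}\le\|g\|_2^{3/5}.
\]
The flattening $\tilde\phi$ is supported in $B^5$. Using it as a test function for $w$, we find
\begin{align*}
\|g\|_2^2=\int\nabla w\cdot\nabla\phi
&=\int\nabla w\cdot\nabla(\phi-\tilde\phi)-(\beta-1)\int_{E'}\nabla w\cdot\nabla\tilde\phi-\frac1K\int_{E'}w\tilde\phi\\
&\preceq p^{3/4}\Lip\phi,
\end{align*}
by Lemma~\ref{l:flat}, \eqref{cacc} and \eqref{Gvol}. Hence $\|g\|_2^2\preceq p^{15/14}$.

\medskip\noindent\emph{Step 3: loss of capacity.}
The function $h$ is $O(1/\tau)$-Lipschitz on $B^3$. Extend it from there to a Lipschitz function with values in $[0,1]$, and let $\tilde h$ be the flattening. Put $y=\tilde h-w$ and $\chi=\chi_1$. By Step 2,
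\[
\int a'|\nabla\chi|^2y^2\preceq p^{3/2}+\int_{B^2}y^2\preceq p^{15/14}.
\]
Since $h$ is harmonic, the equation for $w$ gives
\begin{align*}
\|\chi y\|_{E'}^2&=\int a'|\nabla\chi|^2y^2+\int(a'\nabla\tilde h-\nabla h)\cdot\nabla(\chi^2y)+\frac1K\int_{E'}w\chi^2y\\
&\preceq p^{15/14}+p^{3/4}\big(\|\chi y\|_{E'}+p^{15/28}\big).
\end{align*}
So $\|\chi y\|_{E'}^2\preceq p^{15/14}$. The function $w+\chi y$ equals $\tilde h$ on $E\setminus E'$, and
\[
\D_{E'}(w+\chi y)=\Cc(E')+\D_{E'}(\chi y).
\]
Therefore
\begin{equation}\label{loss}
\Cc(E)-\Cc(E')\le\|\chi y\|_{E'}^2+\beta\int_G|\nabla\tilde h|^2+\frac{2|G|}K\preceq p^{15/14}.
\end{equation}

\medskip\noindent\emph{Step 4: minimality.}
By \eqref{hyp} we have $\Cc(E)\ge1/\Lambda$ and $|E|\gtrsim\Lambda^{-3}\delta^{3/2}$. By \eqref{loss} and \eqref{Gvol} we may thus assume that $\Cc(E')\ge\Cc(E)/2$ and $|G|\le|E|/2$. Compare $E$ with the dilation of $E'$ which has volume $|E|$. Using \eqref{easy} and \eqref{hyp}, we get
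\[
P(E)-P(E')\le C\,\frac{|G|\,P(E)}{|E|}+2U^2\big(\Cc(E)-\Cc(E')\big)\preceq\delta p^{15/14}.
\]
(If $P(E')>P(E)$ the first inequality is trivial.) Together with \eqref{cutper} and \eqref{Gvol}, this proves \eqref{rec}.
\end{proof}

\subsection{Connectedness}
We shall write
\begin{equation}\label{fields}
u=Qu_E,\qquad\rho=Q\rho_E,\qquad J=-(\beta-1)\1_E\nabla u,\qquad\text{so that}\quad-\Delta u=\rho-\Div J .
\end{equation}

\begin{proposition}\label{p:conn}
Every minimizer is connected.
\end{proposition}

\begin{proof}
Suppose that $\overline E$ is the union of two disjoint non-empty compact sets $\Sigma_1,\Sigma_2$, and let $E_i=E\cap\Sigma_i$. Let $u_i\in D^1$ solve $-\Delta u_i=\rho\1_{E_i}-\Div(J\1_{E_i})$. Then $u_i$ is harmonic outside $\Sigma_i$. Moreover $4\pi|x|u_i(x)\to\int_{E_i}\rho$ at infinity, and this limit is positive because $w_E>0$.

For small $z$, let $F=E_1\cup(E_2+z)$. Define $\rho_z$ and $J_z$ by translating the parts of $\rho$ and $J$ carried by $E_2$, and put $u_z=u_1+u_2(\cdot-z)$. Then $\Div(J_z-\nabla u_z)=\rho_z$. By minimality, \eqref{flux} and \eqref{pol},
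\[
\F(E)\le\F(F)\le\F(E)+2\big(\Psi(z)-\Psi(0)\big),\qquad\Psi(z):=\int\nabla u_1\cdot\nabla u_2(\cdot-z).
\]
The function $\Psi$ is harmonic near $0$ and has a minimum at $0$, so it is constant there. Thus $\G(F)=\G(E)$, and equality holds in \eqref{flux} and \eqref{pol}. This means that $(u_z,\rho_z)=Q(u_F,\rho_F)$.

Comparing \eqref{EL} for $E$ and for $F$ gives $u_2(x-z)=u_2(x)$ for all $x\in\Sigma_1$ and all small $z$. So $u_2$ is locally constant near $\Sigma_1$, and likewise $u_1$ is locally constant near $\Sigma_2$.

Take a point of $\overline E$ farthest from the origin, and say that it belongs to $\Sigma_1$. It lies in the unbounded component of $\R^3\setminus\Sigma_2$. By analyticity $u_2$ is constant on that component, which contradicts its behaviour at infinity.
\end{proof}

\section{Lipschitz approximation and a bound on the charge}\label{s:charge}

\subsection{Lipschitz approximation}
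The next lemma does not use minimality. It combines the strong isoperimetric inequality of Fusco and Julin \cite{FJ} with a maximal function truncation, as in \cite{DS}.

\begin{lemma}\label{l:lip}
Let $|E|=|B|$ and $t=P(E)-4\pi$. After a translation of $E$, there is a set $F=\{r\omega:\ \omega\in\mathbb S^2,\ 0\le r<f(\omega)\}$ such that
\[
\tfrac12\le f\le2,\qquad\Lip f\lesssim1,\qquad\int_{\mathbb S^2}|\nabla f|^2\lesssim t,\qquad P(E\Delta F)\lesssim t .
\]
\end{lemma}

\begin{proof}
Write $\hat x=x/|x|$. By \cite[Theorem 1.1]{FJ} and the divergence theorem, after a translation
\[
t+2\int_{E\Delta B}\Big|1-\frac1{|x|}\Big|\,dx=\int_{\partial^*E}(1-\nu_E\cdot\hat x)\,d\Hf^2\lesssim t .
\]
We can therefore choose $r_1\in(\frac12,\frac34)$ and $r_2\in(\frac32,2)$ with
\[
\Hf^2(\partial B_{r_1}\setminus E)+\Hf^2(\partial B_{r_2}\cap E)\lesssim t .
\]
Let $E'=(E\cup B_{r_1})\cap B_{r_2}$. The divergence theorem for $\hat x$ on $B_{r_1}\setminus E$ and on $E\setminus B_{r_2}$ gives $P(E\Delta E')\lesssim t$.

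Let $\lambda$ be the image of the measure $(1-\nu_{E'}\cdot\hat x)\,\Hf^2|_{\partial^*E'}$ under $x\mapsto\hat x$. Then $\lambda(\mathbb S^2)\lesssim t$. For a Borel set $A\subset\mathbb S^2$, denote by $|A|$ its area and by $\hat A$ the cone over it. The flux of $\hat x/|x|^2$ through $\partial^*E'\cap\hat A$ is $|A|$. Hence
\begin{equation}\label{cone}
P(E',\hat A)\lesssim|A|+\lambda(A).
\end{equation}
The function $f_0(\omega)=\int_0^2\1_{E'}(r\omega)\,dr$ takes values in $[\frac12,2]$. Its variation is controlled by the non-radial part of $\nu_{E'}$, so that
\[
|Df_0|(A)^2\lesssim\lambda(A)\big(|A|+\lambda(A)\big).
\]
Let $\Gamma$ be the set where the maximal function of $\lambda$ is at most $1/8$. Then $|\mathbb S^2\setminus\Gamma|\lesssim t$, and the maximal function of $|Df_0|$ is bounded on $\Gamma$. Thus $f_0$ agrees a.e.\ on $\Gamma$ with an $O(1)$-Lipschitz function $f:\mathbb S^2\to[\frac12,2]$. Moreover $|\nabla f|^2\lesssim d\lambda/d\omega$ a.e.\ on $\Gamma$, and therefore $\int|\nabla f|^2\lesssim t$.

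Almost every ray which meets $E'$ in more than one interval crosses $\partial^*E'$ at a point where $\nu_{E'}\cdot\hat x<0$. By the area formula, $d\lambda/d\omega\ge1/4$ for almost all such directions. Consequently $\partial^*E'$ and $\partial F$ coincide over almost all of $\Gamma$. Over the remaining directions both have area $O(t)$, by \eqref{cone}. Hence $P(E'\Delta F)\lesssim t$.
\end{proof}

\subsection{A bound on the charge}

\begin{proposition}\label{p:charge}
If $r_*\le c$ and \eqref{P} has a minimizer, then $Q\lesssim U_*(1+\ell)$.
\end{proposition}

\begin{proof}
Let $E$ be a minimizer, translated as in Lemma~\ref{l:lip}. It is bounded. With the notation \eqref{fields},
\[
\Ex=P(E)-4\pi+\|u\|_E^2+K\int_E(\rho-\bar\rho)^2 .
\]

\medskip\noindent\emph{Step 1: the average repulsion across a plane.}
For $\xi\in\mathbb S^2$ and a.e.\ $\tau\in\R$, let $\Pi=\{x\cdot\xi=\tau\}$ and $E^\pm=E\cap\{\pm(x\cdot\xi-\tau)>0\}$. Let $\eta=(J\cdot\xi)\,\Hf^2|_\Pi$. Define $u^\pm\in D^1$ by
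\[
-\Delta u^\pm=\rho\1_{E^\pm}-\Div(J\1_{E^\pm})\pm\eta,
\]
and set $g(\xi,\tau)=2\int\nabla u^+\cdot\nabla u^-$. Since $u^++u^-=u$, we have $g\le\Ex$. We claim that
\begin{equation}\label{avg}
\fint_{\mathbb S^2}\int_\R g\,d\tau\,d\xi=\frac{Q^2}{8\pi}.
\end{equation}
If $\rho$ and $J$ are smooth and compactly supported, then $-\Delta u^\pm$ are the restrictions of $\mu=\rho-\Div J$ to the two half-spaces. In that case the left-hand side of \eqref{avg} equals
\[
2\iint\fint_{\mathbb S^2}\frac{((y-x)\cdot\xi)_+}{4\pi|x-y|}\,d\xi\ \mu(x)\mu(y)\,dx\,dy=\frac1{8\pi}\Big(\int\rho\Big)^2 .
\]
Both sides of this identity are continuous in $L^2$ for pairs $(\rho,J)$ supported in a fixed ball. Indeed $g=0$ for planes missing the ball, and otherwise $\|\nabla u^\pm\|_2$ is controlled by $\|\rho\|_2+\|J\|_2+\|J\|_{L^2(\Pi)}$. This proves \eqref{avg}.

\medskip\noindent\emph{Step 2: the cost of a cut.}
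Set
\[
\sigma=\Hf^1(\partial^*E\cap\Pi)+(\beta-1)\int_{E\cap\Pi}|\nabla u|^2\,d\Hf^2 .
\]
By Lemma~\ref{l:lip} and the coarea formula, $\int_{|\tau|>2}\sigma\,d\tau\lesssim\Ex$ for every $\xi$.

By \eqref{box}, the slice $E\cap\Pi$ is covered by discs with centres $x_i$ and radii $r_i$ such that $\sum r_i\lesssim\sigma$. Let $A=\bigcup(x_i+r_iT)$, so that $P(A)\lesssim\sigma^2/\delta$ and $|A|\lesssim\sigma^3/\delta$. Summing \eqref{tree} over the discs gives $\int_{E\cap\Pi}v^2\lesssim\delta\sigma\|v\|_A^2$. Also $\int_\Pi|J|^2\le\beta\sigma$. With the Sobolev inequality we obtain
\[
|\langle\eta,v\rangle|+\bar\rho\int_A|v|\lesssim y\,\|v\|_A,\qquad y:=\delta^{-1/2}\sigma\big(1+Q\delta^{-1/3}\sigma^{3/2}\big).
\]
By \eqref{riesz} there are fields $Y^\pm$ with
\[
\Div Y^\pm=\mp\eta+\bar\rho\1_{A\setminus E^\pm},\qquad\int|Y^\pm|^2/a_A\lesssim y^2 .
\]
The fields $Z^\pm=J\1_{E^\pm}-\nabla u^\pm$ satisfy, by \eqref{pol},
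\[
\sum_\pm\int|Z^\pm|^2/a_{E^\pm}\le\|u\|_E^2-g .
\]
Apply \eqref{comp} to the two drops $E^\pm\cup A$, with densities $\rho\1_{E^\pm}+\bar\rho\1_{A\setminus E^\pm}$ and fields $Z^\pm+Y^\pm$. Their total perimeter is at most $P(E)+Cy^2$, and the term containing $K$ is unchanged. If $g>0$, this gives $g\lesssim y^2+\sqrt\Ex\,y$. Since $g\le\Ex$, in all cases
\begin{equation}\label{gy}
g\le C\sqrt\Ex\,y .
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Let $M$ be a large absolute constant. We split the planes in \eqref{avg} into three families.
\begin{enumerate}[-]
\item Those with $|\tau|\le2$ contribute at most $4\Ex$.
\item Those with $|\tau|>2$ and $\sigma>M\Ex^2/Q^2$ have measure $O(Q^2/(M\Ex))$. They contribute at most $CQ^2/M$, which we absorb by fixing $M$.
\item For the remaining planes $Q\delta^{-1/3}\sigma^{3/2}\lesssim1$, because $\Ex^3\lesssim\delta^{1/2}Q^2$ by Lemma~\ref{l:upper}. By \eqref{gy} they contribute at most $C\delta^{-1/2}\Ex^{3/2}$.
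\end{enumerate}
Hence
\begin{equation}\label{lower}
Q^2\lesssim\Ex+\delta^{-1/2}\Ex^{3/2}.
\end{equation}
Inserting $\Ex^3\lesssim\delta^{1/2}Q^2$ gives $Q\lesssim\delta^{-1/4}\approx q_*r_*^{-3/2}$. So \eqref{emit2} applies when $r_*$ is small. Either $Q\le q_*=U_*\ell$, or $\Ex\lesssim U_*Q$. In the second case \eqref{lower} yields $Q\lesssim U_*+U_*^3/\delta\approx U_*(1+\ell)$.
\end{proof}

\section{Comparison with the ball}\label{s:ball}

\begin{proposition}\label{p:ball}
There is $\ell_1>0$ such that, if $\ell\le\ell_1$, every minimizer of \eqref{P} is a ball.
\end{proposition}

\begin{proof}
Let $E$ be a minimizer and $t=P(E)-4\pi$. By Proposition~\ref{p:charge}, $Q^2\lesssim\delta\ell$. By \eqref{ball}, $\Cc(B)\approx1$. The inequality $\F(E)\le\F(B)$ then gives $\Cc(E)\ge\Cc(B)$ and
\begin{equation}\label{start}
t\lesssim\delta\ell,\qquad t\lesssim\delta\ell\,\big(\Cc(E)-\Cc(B)\big).
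\end{equation}
In particular \eqref{hyp} holds with an absolute $\Lambda$. We shall prove that
\begin{equation}\label{goal}
\Cc(E)-\Cc(B)\lesssim\frac1{|\log\ell|}\,\frac t{\delta\ell}.
\end{equation}
For small $\ell$, \eqref{start} and \eqref{goal} force $t=0$, so that $E$ is a ball.

Let $F$ and $f$ be given by Lemma~\ref{l:lip}, and let $G=E\Delta F$. Then $P(G)\lesssim t$ and $|G|\lesssim t^{3/2}$.

\medskip\noindent\emph{Step 1: the graph.}
Put $W(x)=w_B\big(x/f(\hat x)\big)$. Since $w_B$ is radial, polar coordinates give
\[
\D_F(W)=\|w_B\|_B^2\fint_{\mathbb S^2}\Big(f+\frac{|\nabla f|^2}f\Big)+\frac1K\int_Bw_B^2\ \fint_{\mathbb S^2}f^3 .
\]
Now $\fint f^3=|F|/|B|\le1+Ct$, and hence $\fint f\le1+Ct$. Therefore
\begin{equation}\label{graph}
\D_F(W)\le\Cc(B)+Ct .
\end{equation}
The value of $w_B$ on $\partial B$ is $w_0=1-\Cc(B)/4\pi\lesssim\sqrt K$. Outside $F$ we have $W=w_0+\phi$, where
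\[
\phi(x):=(1-w_0)\big(1-f(\hat x)/|x|\big)_+ .
\]
The function $\phi$ is $O(1)$-Lipschitz, takes values in $[0,1]$ and vanishes on $F$.

\medskip\noindent\emph{Step 2: the distant part of $E$ has small capacity.}
Let $\eps=\ell^{1/4}$ and $\Gamma=\overline E\cap\{\phi\ge\eps\}$. Cover $G$ by balls $B_{r_i}(x_i)$ as in \eqref{box}. By \eqref{start}, all radii are $O(\sqrt\ell)$. Let $m$ be the sum of the perimeter measure of $G$ and of atoms of mass $r_i^2$ at the points $x_i$. It has compact support and total mass $O(t)$. We claim that
\begin{equation}\label{growth}
m(B_{3r}(x))\gtrsim\delta\ell r\qquad\text{for }x\in\Gamma\text{ and }C\sqrt\ell\le r\le c\eps .
\end{equation}

Since $\dist(x,F)\gtrsim\eps$, the sets $E$ and $G$ coincide in $B_{3r}(x)$. By Proposition~\ref{p:conn} there are points $y_j\in\overline E$ with $|y_j-x|=6j\ell$, for $0\le j\le r/(6\ell)$. The balls $B_{3\ell}(y_j)$ are disjoint.

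If $B_\ell(y_j)$ meets only covering balls with $r_i<\ell$, then $|E\cap B_\ell(y_j)|\lesssim\ell\,m(B_{3\ell}(y_j))$. In this case Proposition~\ref{p:dens} gives $m(B_{3\ell}(y_j))\gtrsim r_*^2$. On the other hand, a covering ball with $r_i\ge\ell$ meets $B_\ell(y_j)$ for at most $Cr_i/\ell\le Cr_i^2/r_*^2$ values of $j$, and its centre then lies in $B_{3r}(x)$. Altogether $m(B_{3r}(x))\gtrsim r_*^2\,r/\ell$, which is \eqref{growth}.

Consequently the potential $\Phi(x)=\int|x-y|^{-1}dm(y)=\int_0^\infty m(B_r(x))\,r^{-2}dr$ is at least $\Theta:=c\,\delta\ell\,|\log\ell|$ on $\Gamma$. The function $v=\min\{1,\Phi/\Theta\}$ equals $1$ on $\Gamma$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{vbound}
\int|\nabla v|^2\le\frac{4\pi\,m(\R^3)}\Theta\lesssim\frac1{|\log\ell|}\,\frac t{\delta\ell}.
\end{equation}

\medskip\noindent\emph{Step 3: the test function.}
Let $\tilde\phi$ be the flattening of $\phi$ on $G$. Then $0\le\tilde\phi\le\phi$. Since $t/\delta\lesssim\ell$,
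\begin{equation}\label{phibound}
\int\big(|\nabla\tilde\phi|^2-|\nabla\phi|^2\big)+\beta\int_G|\nabla\tilde\phi|^2\le C\Big(\frac t\delta\Big)^{3/2}\lesssim\ell^{3/2}\frac t{\delta\ell}.
\end{equation}
Let $z$ be given by Proposition~\ref{p:iso}(ii) for the set $G$. Define
\[
\psi=\min\big\{(\tilde\phi-\eps)_+,\,1-v\big\}+\min\big\{\tilde\phi,\,\eps z\big\}.
\]
Then $\psi=0$ on $F$, and $\psi=\phi$ outside a bounded set. The first summand vanishes on $E$, because at each point of $\overline E$ either $\tilde\phi<\eps$ or $v=1$. Thus
\[
0\le\psi\le\eps z\quad\text{and}\quad|\nabla\psi|^2\le|\nabla\tilde\phi|^2+\eps^2|\nabla z|^2\qquad\text{a.e.\ on }E .
\]
Distinguishing the regions $\{\tilde\phi\le\eps\}$ and $\{\tilde\phi>\eps\}$, we also have, a.e.\ in $\R^3$,
\[
|\nabla\psi|^2\le|\nabla\tilde\phi|^2+2|\nabla v|^2+2\eps^2|\nabla z|^2+C\1_{\{\nabla z\ne0\}}.
\]
Use $W-\phi+\psi$ in \eqref{cap} for the set $E\cup F$. This function equals $W$ on $F$ and $w_0+\psi$ outside $F$. By \eqref{graph}, \eqref{vbound}, \eqref{phibound} and Proposition~\ref{p:iso},
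\begin{align*}
\Cc(E)&\le\D_F(W)+\int\big(|\nabla\psi|^2-|\nabla\phi|^2\big)+\beta\int_{E\setminus F}|\nabla\psi|^2+\frac2K\int_{E\setminus F}(w_0^2+\psi^2)\\
&\le\Cc(B)+Ct+C\Big(\ell^{3/2}+\frac1{|\log\ell|}+\eps^2+\ell^2\Big)\frac t{\delta\ell}.
\end{align*}
Since $t\le\ell\cdot t/(\delta\ell)$ and $\eps^2=\ell^{1/2}$, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:fission} and~\ref{thm:sharp}}\label{s:proofs}

The \emph{radius} of a drop is that of a ball of the same volume. We first rescale our results. Consider a minimizer of radius $R$ and charge $q$. If $R\ge\ell/\ell_1$, it is a ball by Proposition~\ref{p:ball}. If $R\ge Mr_*$ with $M$ large, Proposition~\ref{p:charge} and $U_*^2\lesssim r_*\le\ell$ give
\begin{equation}\label{big}
q\lesssim U_*(R+\ell),\qquad U_*q+r_*^2\lesssim\frac{R^2}M,\qquad\Big(1+\frac q{q_*}\Big)r_*^3\lesssim\frac{R^3}{M^2}.
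\end{equation}
The implicit constants do not depend on $M$.

\begin{lemma}\label{l:small}
\begin{enumerate}[\upshape(i)]
\item In any ground state, all drops but at most one have volume $O(r_*^3)$.
\item For every $\eps\in(0,1)$ there is a set $F$ with $|F|\lesssim r_*^3$ and $P(F)\le(1+\eps)U_*^2\Cc(F)$.
\item If $0<|F|\lesssim r_*^3$ and $P(F)\lesssim U_*^2\Cc(F)$, then $|F|\approx r_*^3$, $P(F)\approx r_*^2$ and $\Cc(F)\approx\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that two drops $E_0,E_1$ have radii $R_0\ge R_1\ge Mr_*$. Since $E_0$ is a minimizer, \eqref{emit2} and \eqref{big} give $P(E_0)\le4\pi R_0^2(1+C/M)$. Remove $E_1$, put its charge on copies of $F_*$ as in \eqref{emit}, and give the rest of its volume to $E_0$ by a dilation. The dilation does not increase $\G(E_0)$. The energy changes by at most
\[
-4\pi R_1^2+\frac{CR_1^2}M+\frac23P(E_0)\frac{R_1^3}{R_0^3},
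\]
which is negative for large $M$.

(ii) Take $F'$ with $P(F')\le(1+\eps/4)U_*^2\Cc(F')$. Let $\mathbf E$ be a ground state with volume $|F'|$ and charge $q=U_*\Cc(F')$, and let $U$ be its potential. Write $P(\mathbf E)=\theta U_*^2\Cc(\mathbf E)$, so that $\theta\ge1$. Dividing $\F(\mathbf E)\le\F(F')$ by $U_*q$ gives
\[
\theta\,\frac{U_*}U+\frac U{U_*}\le2+\frac\eps4 .
\]
Hence $\theta\le1+\eps$ and $U\approx U_*$. Some drop $E_i$ satisfies $P(E_i)\le\theta U_*^2\Cc(E_i)\lesssim U_*q_i$. If its radius $R$ were at least $Mr_*$, then \eqref{big} would give $4\pi R^2\le CR^2/M$. This is false for large $M$.

(iii) By \eqref{easy},
\[
|F|^{2/3}\lesssim P(F)\lesssim U_*^2\Cc(F)\lesssim\delta\ell|F|/K=|F|/r_*\lesssim r_*^2 .
\]
So $|F|\gtrsim r_*^3$, and all the terms in this chain are comparable.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fission}]
Let $\ell_0\le\ell_1/2$ be small.

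\medskip\noindent\emph{Step 1: the dichotomy.}
The ball is a minimizer if and only if
\[
P(F)-4\pi\ge Q^2\big(\G(B)-\G(F)\big)\qquad\text{whenever }|F|=|B| .
\]
The left-hand side is non-negative. So the charges $Q\ge0$ with this property form a closed interval $[0,Q_c]$, and $Q_c\lesssim U_*$ by Proposition~\ref{p:charge}. Since every minimizer is a ball, (i) and (ii) of Theorem~\ref{thm:main} follow. We prove in Step 3 that $Q_c>0$.

The first assertions of Theorem~\ref{thm:fission} follow from Propositions~\ref{p:ground}, \ref{p:dens} and~\ref{p:conn}, and from Lemma~\ref{l:small}(i).

\medskip\noindent\emph{Step 2: the potential.}
Let $0<Q\le cU_*/K=cq_*/r_*^3$ and let $\mathbf E$ be a ground state. By \eqref{emit2},
\[
\sum_{i\ge1}|E_i|\lesssim r_*P(\mathbf E)\lesssim r_*+r_*U_*Q\lesssim\ell+KQ/U_* .
\]
If $c$ and $\ell_0$ are small, $E_0$ has radius $R\ge1/2$, and is therefore a ball. In particular $S:=\Cc(\mathbf E)\ge\Cc(E_0)\gtrsim1$.

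Add a drop $F$ given by Lemma~\ref{l:small}(ii), and shrink $E_0$ to keep the volume fixed. By \eqref{easy} and Lemma~\ref{l:small}(iii), the new capacity $S'$ satisfies $S'-S=\Cc(F)(1+O(\ell^2))\approx\ell$. Minimality gives
\[
(1+\eps)U_*^2\Cc(F)\ge P(F)\ge Q^2\Big(\frac1S-\frac1{S'}\Big)\ge(1-C\ell)\,U^2\Cc(F).
\]
Letting $\eps\to0$, we obtain
\begin{equation}\label{Uup}
U\le(1+C\ell)\,U_* .
\end{equation}

Now suppose that $N\ge1$, and fix $i\ge1$. Remove $E_i$ and add its volume to the ball. This increases the perimeter of the ball by $O(|E_i|)=O(\ell P(E_i))$ and does not decrease its capacity. Since $\Cc(E_i)\le|E_i|/K\lesssim\ell$, minimality gives
\[
U_*^2\Cc(E_i)\le P(E_i)\le(1+C\ell)\,U^2\Cc(E_i).
\]
With \eqref{Uup}, this shows that $U=U_*(1+O(\ell))$ and $P(E_i)/\Cc(E_i)=U_*^2(1+O(\ell))$. By Lemma~\ref{l:small}(iii), $|E_i|\approx r_*^3$, $P(E_i)\approx r_*^2$, $\Cc(E_i)\approx\ell$ and $q_i\approx q_*$.

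Thus $E_i$ satisfies \eqref{hyp} with an absolute $\Lambda$. By Proposition~\ref{p:dens} it is covered by $O(1)$ balls of radius $2\ell$. Since it is connected, $\diam\overline{E_i}\lesssim\ell$. The opposite bound follows from \eqref{easy}. Finally, using \eqref{ball},
\begin{equation}\label{count}
Q-q_0\approx Nq_*,\qquad1-R\approx Nr_*^3\lesssim KQ/U_*,\qquad q_0=4\pi RU_*(1+O(\ell)).
\end{equation}

\medskip\noindent\emph{Step 3: the critical charge.}
Let $Q_c<Q\le Q_c+U_*$. Step 2 applies because $Q\lesssim U_*$ and $K\le\ell^2$, and $N\ge1$ by Step 1. By \eqref{count},
\[
Q\ge q_0\ge4\pi U_*(1-C\ell).
\]
Letting $Q\downarrow Q_c$ gives the same lower bound for $Q_c$. At $Q=Q_c$ the ball is a ground state, so \eqref{Uup} gives $Q_c\le4\pi U_*(1+C\ell)$. This completes the proof of Theorem~\ref{thm:main}.

For $Q_c<Q\le cU_*/K$, \eqref{count} now gives $q_0=RQ_c(1+O(\ell))$ and
\[
|q_0-Q_c|\lesssim U_*(\ell+Nr_*^3)\le q_*(1+N\ell^2).
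\]
As $Q-q_0\approx Nq_*$ and $N\ge1$, it follows that $N\approx1+(Q-Q_c)/q_*$. This proves Theorem~\ref{thm:fission}(i).

\medskip\noindent\emph{Step 4: very large charges.}
Let $Q\ge U_*/K$, so that $Q\ge q_*$. Suppose that $E_0$ has radius $R\ge Mr_*$, with $M$ a large absolute constant. We claim that $U\lesssim U_*$.

We may assume that $U\ge U_*$. Then $\Cc(E_0)=q_0/U\lesssim R+\ell$ by \eqref{big}. Add a copy of $F_*$ and shrink $E_0$ accordingly. By \eqref{easy}, the capacity of $E_0$ decreases by at most $C(R+\ell)(r_*/R)^3\lesssim\ell/M^2$. So the total capacity $S$ increases by at least $c\ell$, while the perimeter increases by $O(r_*^2)$. Hence
\[
U_*q_*\approx r_*^2\gtrsim Q^2\Big(\frac1S-\frac1{S+c\ell}\Big)\gtrsim\min\{U^2\ell,\,UQ\},
\]
and the claim follows. By \eqref{easy}, $Q=US\lesssim U_*/K$. This proves Theorem~\ref{thm:fission}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
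Here $Q^2=M^2\delta$. For large $\beta$, Lemma~\ref{l:upper} gives $\Ex\le CM^{4/3}\delta$. On the other hand $\G(B)\ge K/|B|+1/4\pi$. Fix $M$ so large that $\Ex<Q^2/4\pi$. Then the ball is not a minimizer, and $\Ex\lesssim\delta$. It remains to show that a ground state $\mathbf E$ has only one drop.

Let $E_0$ be the largest drop. Let $v$, $p$ and $q$ be the total volume, perimeter and charge of the others. Set
\[
\tilde\G(F):=\G(F)-\frac K{|F|}=\min\Big\{\|u\|_F^2+K\int_F\Big(\rho-\frac1{|F|}\Big)^2\Big\}.
\]
This quantity is non-negative and decreases under dilations of ratio $\lambda\ge1$. Since $\sum q_i^2/|E_i|\ge Q^2/|B|$,
\begin{equation}\label{last}
P(E_0)+p+q_0^2\,\tilde\G(E_0)\le4\pi+\Ex .
\end{equation}
The isoperimetric inequality gives $P(\mathbf E)\ge4\pi(|B|/|E_0|)^{1/3}$, whence $v\lesssim\delta$. Applied to $E_0$ and to the other drops, it then gives $p\lesssim\delta$ and $v\lesssim p^{3/2}$. Also $q_0^2\,\tilde\G(E_0)\le\Ex$.

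We have $Q^2/\Cc(\mathbf E)\le\Ex+KQ^2/|B|\le(1+K)Q^2$. By Proposition~\ref{p:iso} and \eqref{easy},
\[
\frac qQ\le(1+K)\sum_{i\ge1}\Cc(E_i)\le\frac{Cp}{\delta\ell}+v .
\]
For large $\ell$ and $\beta$ this is at most $1/2$. Now dilate $E_0$ to volume $|B|$ and give it all the charge. Comparing with \eqref{last}, we obtain
\[
p\le Cv+(Q^2-q_0^2)\,\tilde\G(E_0)\lesssim v+\delta\,\frac qQ\lesssim\Big(\delta^{1/2}+\frac1\ell\Big)p .
\]
If $\beta$ and $\ell$ are large, then $p=0$, and $E_0$ is a minimizer of \eqref{P}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} O.~Chodosh and M.~Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517 (2026).

\bibitem{DS} C.~De Lellis and E.~Spadaro, \emph{Regularity of area minimizing currents I: gradient $L^p$ estimates}, Geom. Funct. Anal. \textbf{24} (2014), 1831--1884.

\bibitem{DHV} G.~De Philippis, J.~Hirsch and G.~Vescovo, \emph{Regularity of minimizers for a model of charged droplets}, Comm. Math. Phys. \textbf{401} (2023), 33--78. Statements are numbered as in arXiv:1901.02546.

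\bibitem{Duft} D.~Duft, T.~Achtzehn, R.~M\"uller, B.~A.~Huber and T.~Leisner, \emph{Rayleigh jets from levitated microdroplets}, Nature \textbf{421} (2003), 128.

\bibitem{FKN} R.~L.~Frank, R.~Killip and P.~T.~Nam, \emph{Nonexistence of large nuclei in the liquid drop model}, Lett. Math. Phys. \textbf{106} (2016), 1033--1036.

\bibitem{FJ} N.~Fusco and V.~Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{GNR} M.~Goldman, M.~Novaga and B.~Ruffini, \emph{Existence and stability for a non-local isoperimetric model of charged liquid drops}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 1--36.

\bibitem{Gustin} W.~Gustin, \emph{Boxing inequalities}, J. Math. Mech. \textbf{9} (1960), 229--239.

\bibitem{KM} H.~Kn\"upfer and C.~B.~Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: the general case}, Comm. Pure Appl. Math. \textbf{67} (2014), 1974--1994.

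\bibitem{KMN} H.~Kn\"upfer, C.~B.~Muratov and M.~Novaga, \emph{Low density phases in a uniformly charged liquid}, Comm. Math. Phys. \textbf{345} (2016), 141--183.

\bibitem{LO} J.~Lu and F.~Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. \textbf{67} (2014), 1605--1617.

\bibitem{Maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MV} E.~Mukoseeva and G.~Vescovo, \emph{Minimality of the ball for a model of charged liquid droplets}, arXiv:1912.07092.

\bibitem{MN} C.~B.~Muratov and M.~Novaga, \emph{On well-posedness of variational models of charged drops}, Proc. R. Soc. A \textbf{472} (2016), 20150808.

\bibitem{MNR} C.~B.~Muratov, M.~Novaga and B.~Ruffini, \emph{On equilibrium shapes of charged flat drops}, Comm. Pure Appl. Math. \textbf{71} (2018), 1049--1073.

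\bibitem{Xia} Q.~Xia, \emph{Optimal paths related to transport problems}, Commun. Contemp. Math. \textbf{5} (2003), 251--279.

\end{thebibliography}

\end{document}
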